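\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Zmot}{Z_{\mathrm{mot}}}
\newcommand{\Znv}{Z_{\mathrm{naive}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gr}{gr}
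\DeclareMathOperator{\im}{Im}

\title[The monodromy conjecture for L\^e-Yomdin singularities]{On the monodromy conjecture for L\^e-Yomdin singularities of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The monodromy conjecture is known for the topological zeta functions of L\^e-Yomdin surface singularities. We treat the motivic conjecture in every dimension. Under two explicit numerical conditions, it passes from the singular points of the projectivized tangent cone to the L\^e-Yomdin singularity. In nine or more variables it holds unconditionally when these points are stably equivalent to plane curve singularities. The main tool is a Hodge-theoretic criterion which produces a $\CC^*$-symmetry of the tangent cone from a missing eigenvalue.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note studies the monodromy conjecture for L\^e-Yomdin singularities
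\[
F=f_m+f_{m+k}+\cdots\in\CC\{x_0,\dots,x_{n-1}\},\qquad n\geq3,\quad m\geq2,\quad k\geq1.
\]
Here $f_j$ is homogeneous of degree $j$, and $f_{m+k}$ vanishes at no singular point of $C=\{f_m=0\}\subset\PP^{n-1}$. The conjecture predicts that $\exp(2\pi is_0)$ is a monodromy eigenvalue for every pole $s_0$ of the Denef-Loeser zeta functions of $F$.

For $n=3$ and $k=1$ it was proved in \cite{ACNLM}. Artal Bartolo, Gonz\'alez P\'erez, Gonz\'alez Villa and Le\'on Cardenal computed in \cite{AGGL25} the zeta functions of the local models $z^m(z^k-f)$ which appear after blowing up the origin. In \cite{AGGL26} they deduced the topological conjecture for $n=3$ and all $k$. The difficult case is $\chi(\PP^2\setminus C)\leq0$, where expected eigenvalues can be missing. Its treatment relies on the classification of pencils of rational plane curves, so it does not extend to higher dimension.

The first main result replaces this classification by Hodge theory. Suppose that the least common multiple of the reduced Bernstein-Sato polynomials of the singular points of $C$ has at most one root larger than $-n/m$, counted with multiplicity. Then either $\exp(-2\pi i n/m)$ is an eigenvalue of $F$, or $f_m$ is invariant under a one-parameter subgroup of $\mathrm{GL}_n$ with non-trivial determinant. In the second case the candidate pole $-n/m$ cancels at the motivic level. The underlying statement, Theorem~\ref{thm:dich}, allows singular loci of any dimension.

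The second main result, Theorem~\ref{thm:main}, deduces the motivic monodromy conjecture for $F$ from the conjecture, in a reduced form, for the singular points of $C$. It assumes the condition above and a non-resonance condition which holds for all large $k$. Both are automatic if these points have corank at most $c$ and $n\geq3c+7$. The following case of Corollary~\ref{cor:main} needs no further hypothesis.

\begin{quote}
\emph{Let $n\geq 9$, or let $n\geq4$ and $m\geq8$. If the singular points of $C$ have corank at most two, then $F$ satisfies the motivic and topological monodromy conjectures, for every $k$.}
\end{quote}

All reduced plane curve singularities are allowed here. We also obtain a statement on the strong monodromy conjecture for the cone $f_m$, see Theorem~\ref{thm:cone}. We do not prove the conjecture for every L\^e-Yomdin singularity, and Section~\ref{sec:comp} says what is left. Motivic poles are always taken after inverting the classes $\LL^a-1$.

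Section~\ref{sec:set} fixes the notations and defines the reduced zeta function. Section~\ref{sec:local} deals with suspensions and weighted homogeneous germs, and Section~\ref{sec:F} with $F$ and $f_m$. Section~\ref{sec:hodge} contains the Hodge-theoretic argument. The applications to the conjecture are in Section~\ref{sec:main}, and Section~\ref{sec:comp} compares them with the literature.

\numberwithin{equation}{section}

\section{General settings and notations}\label{sec:set}

\subsection{Grothendieck rings and poles}
Let $\Lambda=\ZZ[\LL^{\pm1},(\LL^a-1)^{-1}\mid a\geq1]$. Let $\cM$ and $\cM_{\Af^1}$ be the Grothendieck groups of complex varieties and of varieties over $\Af^1$, tensored over $\ZZ[\LL]$ with $\Lambda$. We write $[Y,g]$ for the class of $g:Y\to\Af^1$ and set
\[
\cE:=\cM_{\Af^1}/\cM\cdot[\Af^1,\mathrm{id}].
\]
The following \emph{translation principle} is used repeatedly. Suppose that $(\CC,+)$ acts on $Y$ and that $g(\tau\cdot y)=g(y)+\tau c(y)$, where $c$ is invariant and nowhere zero. Then $Y\cong g^{-1}(0)\times\Af^1$ over $\Af^1$, so $[Y,g]=0$ in $\cE$.

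Let $P\subset\QQ_{\geq0}$ be finite. A series $\sum c_bT^b$ with coefficients in a $\Lambda$-module \emph{has poles in $P$} if its product with $\prod_{\rho\in P}(1-\LL^{-\rho N}T^N)^r$ is a polynomial, for some $r$ and some sufficiently divisible $N$. If $S$ is the shift $(Sc)_b=c_{b+1}$, this means that
\begin{equation}\label{eq:rec}
\prod_{\rho\in P}(S^N-\LL^{-\rho N})^r
\end{equation}
kills the sequence $(c_b)$ for large $b$. The number $\rho$ corresponds to the pole $s=-\rho$, where $T=\LL^{-s}$.

Factors with different $\rho$ generate the unit ideal of $\Lambda[T]$. Hence a series with poles in $P$ and with poles in $P'$ has poles in $P\cap P'$.

\subsection{The reduced zeta function}
Let $h:(\CC^d,0)\to(\CC,0)$ be a germ. Let $\cL=(t\CC[[t]])^d$ be the space of arcs at the origin, with truncations $\pi_r$ modulo $t^{r+1}$. Denote by $h_{[b]}(\varphi)$ the coefficient of $t^b$ in $h\circ\varphi$. For a cylinder $A\subset\cL$, $b\geq1$ and $r\gg0$ we put
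\[
e_b(h;A):=\bigl[\{\varphi\in\pi_r(A)\mid\ord h\circ\varphi\geq b\},\,h_{[b]}\bigr]\,\LL^{-dr}\in\cE,
\]
and $E(h;A):=\sum_{b\geq1}e_b(h;A)T^b$. We omit $A$ when $A=\cL$. The classes $e_b$ are a version of the motivic exponential integrals of \cite{DL99}. Let $\Pol(h)$ be the smallest set $P$ such that $E(h)$ has poles in $P$.

Let $\Znv$ and $\Zmot$ be the local naive and equivariant motivic zeta functions of $h$ \cite{DL01}. Let $v_b$ be the measure of $\{\ord h\circ\varphi>b\}$, normalized by $v_0=1$, and put $W=\sum_{b\geq0} v_bT^b$. The linear map $\kappa:\cE\to\cM$, $[Y,g]\mapsto[Y]-\LL[g^{-1}(0)]$, sends $e_b(h)$ to $v_{b-1}-\LL v_b$. Therefore
\begin{equation}\label{eq:naive}
\Znv=1-(1-T)W,\qquad W=\frac{\LL-\kappa(E(h))}{\LL-T}.
\end{equation}
So $\Znv$ has poles in $\Pol(h)\cup\{1\}$. By specialization, every pole of the topological zeta function \cite{DL92} is $-1$ or $-\rho$ with $\rho\in\Pol(h)$.

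For an isolated singularity $h$, let $\mult_\lambda(h)$ be the multiplicity of $\lambda$ as an eigenvalue of the monodromy on the reduced cohomology of the Milnor fiber. We use the following reduced form of the conjecture:
\begin{equation}\tag{M}\label{M}
\mult_{\exp(-2\pi i\rho)}(h)>0\quad\text{for every }\rho\in\Pol(h).
\end{equation}
By \eqref{eq:naive}, it implies the monodromy conjecture for the naive motivic and the topological zeta functions.

\begin{lemma}\label{lem:res}
Let $h$ have an isolated singularity, with $d\geq2$. If $\Zmot$ has poles in $P$, then $\Pol(h)\subset P$. Moreover, every element of $\Pol(h)$ is a ratio $\nu_j/N_j$ of an exceptional divisor, in any embedded resolution with smooth strict transform.
\end{lemma}

\begin{proof}
Send a variety $Y$ with a $\mu_r$-action to $[(Y\times\Gm)/\mu_r,u^r]$, where $u\in\Gm$. The image of $\Zmot$ is the series $Z$ whose $b$-th coefficient is the measure of $\{\ord h\circ\varphi=b\}$ over $\Gm$. With $\mathbf g=[\Gm,\mathrm{id}]$ we have
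\[
E(h)=Z-(W-1)\,\mathbf g.
\]
The first claim follows from \eqref{eq:naive} and $\Znv(1)=1$.

To check this last identity, use the resolution formula of \cite{DL01}, which gives $\Znv(1)=\sum_I[E_I^\circ]\prod_{i\in I}\frac{\LL-1}{\LL^{\nu_i}-1}$. Blow up a smooth center of codimension $r$, having normal crossings with the exceptional divisors and contained in $E_1,\dots,E_q$. The new divisor has $\nu=\nu_1+\dots+\nu_q+r-q$. The weighted class of its fiber $\PP^{r-1}$ is $\frac{\LL^\nu-1}{\LL-1}\prod_{i\leq q}\frac{\LL-1}{\LL^{\nu_i}-1}$. So the sum does not change under the blow-up, and its initial value is $1$.

The strict transform has $N=\nu=1$. The resolution formula therefore also gives $Z=Z'+\frac{T}{\LL-T}Z''\mathbf g$, where $Z'$ and $Z''$ involve only exceptional ratios and $Z''\in\cM[[T]]$. The second summand contributes
\[
\frac{T}{\LL-T}\Bigl(1+\frac{\LL-1}{1-T}\Bigr)Z''\mathbf g=\frac{T}{1-T}Z''\mathbf g
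\]
to $E(h)$. Since $0\notin\Pol(h)$ by the first claim, the second claim follows.
\end{proof}

\subsection{General setting}
From now on $F$ is as in the Introduction. The set $\Sigma$ of singular points of $C$ is finite. For $p\in\Sigma$ we use linear coordinates with $p=[1:0:\dots:0]$, and we put $g_p(y):=f_m(1,y)$. Set
\[
\alpha:=\frac nm,\qquad\sigma(\rho):=\frac{n+k\rho}{m+k},\qquad\varepsilon:=(-1)^{n-1}\chi(\PP^{n-1}\setminus C).
\]
Note that $\sigma(\rho)=\alpha$ if and only if $\rho=\alpha$. We also have $\varepsilon=\frac{(m-1)^n-(-1)^n}{m}-\sum_p\mu(g_p)$.

The formula for the monodromy zeta function of $F$ in \cite{GLM} reads
\begin{equation}\label{eq:GLM}
\mult_\lambda(F)=\varepsilon_\lambda+\sum_{p\in\Sigma}\ \sum_{\xi^k=\lambda^{m+k}}\mult_\xi(g_p),\qquad
\varepsilon_\lambda:=\begin{cases}0&\text{if }\lambda^m\neq1,\\ \varepsilon&\text{if }\lambda^m=1\neq\lambda,\\ \varepsilon+(-1)^n&\text{if }\lambda=1.\end{cases}
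\end{equation}

We write $\tilde b_h(s)=b_h(s)/(s+1)$ for the reduced Bernstein-Sato polynomial. The negative of its largest root is the \emph{minimal exponent} of $h$. Let $\beta_C$ be the least of the minimal exponents of the $g_p$, with $\beta_C=\infty$ if $\Sigma=\emptyset$. Applying \cite[Theorem~E]{MP} to $f_m$ gives
\begin{equation}\label{eq:MP}
\beta_C\geq\frac{n-1}{m}>\alpha-1.
\end{equation}

\section{Zeta functions of suspensions and weighted homogeneous germs}\label{sec:local}

The first two lemmas are motivic forms of Igusa's stationary phase argument.

\begin{lemma}\label{lem:hensel}
If no arc of the cylinder $A$ lies in the critical locus of $h$, then $E(h;A)$ is a polynomial.
\end{lemma}

\begin{proof}
The cylinders $A\cap\{\ord(\nabla h\circ\varphi)>c\}$ decrease and have empty intersection. As $\CC$ is uncountable, one of them is empty. After a finite partition of $A$ we may thus assume that $\ord(\partial_ih\circ\varphi)=c$ on $A$, for fixed $i$ and $c$.

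For large $b$, the substitution $\varphi_i\mapsto\varphi_i+\tau t^{b-c}$ preserves $A$. It adds $\tau\ac(\partial_ih\circ\varphi)\,t^b$ to $h\circ\varphi$ modulo $t^{b+1}$. The translation principle gives $e_b(h;A)=0$.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $h$ be weighted homogeneous of degree $N$ for positive integer weights $w$, and let $A_w=\{\varphi\mid\ord\varphi_i>w_i\text{ for all }i\}$. Then, modulo polynomials,
\[
E(h;A_w)\equiv\LL^{-|w|}T^NE(h),\qquad(1-\LL^{-|w|}T^N)E(h)\equiv E(h;\cL\setminus A_w).
\]
If $h$ has an isolated singularity, then $\Pol(h)\subset\{|w|/N\}$.
\end{lemma}

\begin{proof}
The substitution $\varphi_i=t^{w_i}\psi_i$ gives $e_b(h;A_w)=\LL^{-|w|}e_{b-N}(h)$ for $b>N$. The last claim follows from Lemma~\ref{lem:hensel}.
\end{proof}

\begin{lemma}\label{lem:susp}
For $Q\geq2$ we have $\Pol(h+z^Q)\subset\Pol(h)+\frac1Q$, with equality if $Q=2$.
\end{lemma}

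\begin{proof}
The arcs with $\ord z=a$ and $Qa<b$ contribute zero to $e_b(h+z^Q)$, by the translation $z\mapsto z+\tau t^{a+b-Qa}$. The remaining arcs give
\[
e_b(h+z^Q)=\LL^{-\lfloor b/Q\rfloor}\,\Theta_b(e_b(h)).
\]
Here $\Theta_b$ is the identity if $Q\nmid b$, and $\Theta_b[Y,g]=[\Af^1\times Y,u^Q+g]$ if $Q\mid b$. The inclusion follows from \eqref{eq:rec}, taking $Q\mid N$.

In $\cE$ we have $[\Af^2\times Y,uv+g]=\LL[Y,g]$. Hence $e_b(h+z_1^2+z_2^2)=\LL^{1-b}e_b(h)$, and
\[
\Pol(h)+1=\Pol(h+z_1^2+z_2^2)\subset\Pol(h+z_1^2)+\tfrac12.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:known}
The following isolated singularities satisfy \eqref{M}:
\begin{enumerate}
\item weighted homogeneous germs;
\item suspensions of germs which satisfy \eqref{M};
\item plane curves;
\item germs $h$ such that the monodromy conjecture for $\Zmot$ holds for both $h$ and $h+z^2$;
\item non-degenerate germs with simplicial Newton polyhedron.
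\end{enumerate}
\end{prop}

\begin{proof}
In (1), $|w|/N$ is a spectral number, so Lemma~\ref{lem:scale} applies. Item (2) follows from Lemma~\ref{lem:susp} and the Thom-Sebastiani theorem.

For (3), double points are covered by (1). If the multiplicity is at least $3$, induction on the blow-ups shows that $\nu_j<N_j$ for every exceptional divisor of the minimal embedded resolution. Thus $\Pol(h)\subset(0,1)$ by Lemma~\ref{lem:res}. We conclude by that lemma and the monodromy conjecture for $\Zmot$ of curves \cite[\S8]{BN}, which goes back to \cite{Loe}.

For (4), let $\rho\in\Pol(h)$. If $\rho\notin\ZZ$, use Lemma~\ref{lem:res}. If $\rho\in\ZZ$, then $\rho+\frac12\in\Pol(h+z^2)$. So $-1$ is an eigenvalue of $h+z^2$, and $\mult_1(h)>0$.

The class in (5) is stable under adding $z^2$, and it satisfies the conjecture for $\Zmot$ by \cite{LPS}. So (4) applies.
\end{proof}

\section{Computation of the zeta functions of $F$ and $f_m$}\label{sec:F}

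For $p\in\Sigma$ put $c_p=f_{m+k}(1,0,\dots,0)\neq0$. Define linear endomorphisms of $\cE$ by
\[
\Phi[Y,g]=[\Gm\times Y,u^mg],\qquad\Psi_p[Y,g]=[\Gm\times Y,u^m(g+c_pu^k)].
\]

\begin{prop}\label{prop:formula}
Let
\[
E_0=\frac{(T+\dots+T^{m-1})[\mathrm{pt},0]+\LL^{-n}T^m[\Af^n,f_m]}{1-\LL^{-n}T^m}.
\]
Then
\begin{align*}
E(F)&=E_0+\sum_{p\in\Sigma}\sum_{a\geq1}\LL^{-na}T^{ma}\Bigl(\sum_{1\leq b<ka}\Phi(e_b(g_p))T^b+\Psi_p(e_{ka}(g_p))T^{ka}\Bigr),\\
E(f_m)&=E_0+\sum_{p\in\Sigma}\sum_{a\geq1}\LL^{-na}T^{ma}\sum_{b\geq1}\Phi(e_b(g_p))T^b.
\end{align*}
\end{prop}

\begin{proof}
We compute $e_\ell(F)$. The arcs of order at least $\ell/m$ contribute $\LL^{-n\ell/m}[\Af^n,f_m]$ if $m\mid\ell$, and $\LL^{-n\lfloor\ell/m\rfloor}[\mathrm{pt},0]$ otherwise. These terms add up to $E_0$.

Consider next the arcs of order $a$, where $b:=\ell-ma\geq1$. Their tangent direction must lie on $C$. If it is a smooth point of $C$, choose $i$ such that $\partial_if_m$ does not vanish there. The translation $\varphi_i\mapsto\varphi_i+\tau t^{a+b}$ shows that these arcs contribute zero.

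If the direction is $p\in\Sigma$, write $\varphi=z\cdot(1,y)$, with $z=ut^a+\cdots$ and $y(0)=0$. For fixed $z$, the change from $zy$ to $y$ gives a factor $\LL^{-(n-1)a}$. The condition on $z$ gives $\LL^{-a}$ and the coordinate $u\in\Gm$. We have
\[
F=z^m\bigl(g_p(y)+z^kw(z,y)\bigr),\qquad w(0,0)=c_p.
\]
If $b\leq ka$, then $\ord F\geq\ell$ is equivalent to $\ord g_p(y)\geq b$. We obtain $\LL^{-na}\Phi(e_b(g_p))$ for $b<ka$, and $\LL^{-na}\Psi_p(e_b(g_p))$ for $b=ka$. If $b>ka$, the substitution $z\mapsto z+\tau t^{a+b-ka}$ preserves the condition $\ord F\geq\ell$ and adds $\tau kc_pu^{m+k-1}$ to $F_{[\ell]}$. The contribution is then zero.

For $f_m$ the term $z^kw$ is absent, and every $b$ behaves as in the first case.
\end{proof}

\begin{cor}\label{cor:poles}
Let $P=\bigcup_p\Pol(g_p)$. Then
\begin{gather*}
\Pol(f_m)\subset\{\alpha\}\cup P,\qquad\Pol(F)\subset\{\alpha\}\cup\sigma(P),\\
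\Pol(F)\subset\Pol(f_m)\cup P\cup\sigma(P).
\end{gather*}
\end{cor}

\begin{proof}
The first inclusion is clear. For the others, fix $p$ and consider the following sequences indexed by $a$:
\[
H_a=\sum_{b<ka}e_b(g_p)T^b,\qquad K_a=e_{ka}(g_p)T^{ka},\qquad R_a=\sum_{b\geq ka}e_b(g_p)T^b.
\]
Take $k\mid N$ in \eqref{eq:rec}. For large $a$, the operator $\prod_{\rho\in P}(S^{N/k}-\LL^{-\rho N}T^N)^r$ kills $(K_a)$ and $(R_a)$. Its product with $S-1$ kills $(H_a)$, because $H_a+R_a$ does not depend on $a$.

The terms $H_a$ and $K_a$ are polynomials, and each $R_a$ has poles in $P$. Multiply by $\LL^{-na}T^{ma}$ and sum over $a$. The three sums have poles in $\{\alpha\}\cup\sigma(P)$, in $\sigma(P)$ and in $P\cup\sigma(P)$, respectively. The series $E(F)-E_0$ involves only the first two sums, and $E(F)-E(f_m)$ only the last two.
\end{proof}

We say that a homogeneous polynomial $f$ \emph{has a dilation} if it is killed by a linear vector field with non-zero divergence. The determinant is then non-trivial on the identity component of the stabilizer of $f$. So in suitable linear coordinates $f$ is invariant under $x_i\mapsto\tau^{a_i}x_i$, for integers $a_i$ with $\sum a_i\neq0$.

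\begin{prop}\label{prop:dil}
If $f_m$ has a dilation, then every $g_p$ is weighted homogeneous in suitable analytic coordinates, and $\alpha\notin\Pol(f_m)\cup\Pol(F)$.
\end{prop}

\begin{proof}
The one-parameter subgroup fixes each $p\in\Sigma$. We may thus choose its eigencoordinates so that $p=[1:0:\dots:0]$. The field $\theta=\sum_{i\geq1}(a_i-a_0)y_i\partial_{y_i}$ satisfies $\theta g_p=-ma_0g_p$, and its divergence is $\sum a_i-na_0$.

A vector field which kills $g_p$ is a combination of the fields $(\partial_ig_p)\partial_j-(\partial_jg_p)\partial_i$, because the singularity is isolated. So its divergence vanishes at the origin. It follows that $a_0\neq0$. By \cite{KS}, $g_p$ is weighted homogeneous in suitable coordinates. Normalize its degree to $1$ and compare its Euler field with $-\theta/(ma_0)$. The sum of its weights is
\[
\rho_p=\alpha-\frac{\sum a_i}{ma_0}\neq\alpha.
\]
Let $P'=\{\rho_p\mid p\in\Sigma\}$. By Lemma~\ref{lem:scale} we have $P\subset P'$.

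We claim that $E(f_m;A)$ has poles in $P'$ for every cylinder $A$ on which $\ord\varphi$ is bounded. Let $Y_p$ be a cylinder as in Lemma~\ref{lem:scale} for $g_p$, defined by a large multiple of its weights, and put
\[
A_p=\{z\cdot(1,y)\mid z\cdot(1,0)\in A,\ y\in Y_p\}.
\]
If the multiples are large enough, the $A_p$ are disjoint cylinders contained in $A$. They contain all the arcs of $A$ in the critical locus of $f_m$. By Lemma~\ref{lem:hensel}, the rest of $A$ contributes a polynomial. On $A_p$ we have $f_m=z^mg_p(y)$, and $a=\ord z$ takes finitely many values. So for large $b$,
\[
e_b(f_m;A_p)=\sum_a\Phi_{p,a}\bigl(e_{b-ma}(g_p;Y_p)\bigr).
\]
Up to a power of $\LL$, the linear map $\Phi_{p,a}$ sends $[Y,g]$ to $[Z_a\times Y,\ac(z)^mg]$, where $Z_a$ is the set of allowed jets $z$ of order $a$. This map does not depend on $b$, so the claim follows from Lemma~\ref{lem:scale}.

For large $M$, the polynomial $f_m$ is weighted homogeneous of degree $mM$ for the positive weights $w_i=M+a_i$. Lemma~\ref{lem:scale} and the claim give $\Pol(f_m)\subset P'\cup\{\alpha+\sum a_i/(mM)\}$. So $\alpha\notin\Pol(f_m)$. The last inclusion of Corollary~\ref{cor:poles} gives $\alpha\notin\Pol(F)$.
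\end{proof}

\section{Exact volume forms and vector fields}\label{sec:hodge}

In this section $f$ is any homogeneous polynomial of degree $m\geq2$ in $n$ variables. Let $\omega=dx_0\wedge\dots\wedge dx_{n-1}$, let $\iota$ be the contraction with $\sum x_i\partial_i$, and let $D=d-df\wedge$ act on polynomial forms. The next lemma is essentially known, cf.\ \cite{Dim,Wal}.

\begin{lemma}\label{lem:exact}
Let $g$ be homogeneous of degree $j\geq0$ and put $\gamma=(n+j)/m$. Then $g\omega\in\im D$ in each of the following cases:
\begin{enumerate}
\item $f=f_m$ and $\mult_{\exp(-2\pi i\gamma)}(F)=0$;
\item $g=1$ and $b_f(-\alpha)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that in both cases
\begin{equation}\label{eq:prim}
f^{-\gamma}g\omega=d(f^{-\gamma-r}\eta)
\end{equation}
for some $r\geq0$ and some homogeneous polynomial form $\eta$ of degree $m(\gamma+r)$.

In case (1), let $\Gamma$ be a compact $(n-1)$-cycle in $X=\{f=1\}$. For small $\tau$ it deforms to a cycle $\Gamma_\tau$ in $\{\tau^{-m}F(\tau x)=1\}$. The cycle $\tau\Gamma_\tau$ lies in the Milnor fiber $F=\tau^m$, and
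\[
\int_{\tau\Gamma_\tau}\frac{g\omega}{dF}=\tau^{m(\gamma-1)}\Bigl(\int_\Gamma\frac{g\omega}{df}+O(\tau)\Bigr).
\]
The exponents of such periods give monodromy eigenvalues \cite{Mal}. So all periods of $g\omega/df=\frac1m\iota(g\omega)|_X$ vanish.

By the algebraic de Rham theorem this form has an algebraic primitive on $X$. By averaging, we take the primitive with the same character under $\mu_m$. Pulling back by $x\mapsto f^{-1/m}x$ gives $f^{-\gamma}\iota(g\omega)=d\theta$, where $\theta$ is homogeneous of degree $0$ and $f^\gamma\theta$ is regular on $\{f\neq0\}$. Taking the wedge product with $df/(mf)$ gives \eqref{eq:prim}.

In case (2), choose the operator in $b_f(s)f^s=P(s)f^{s+1}$ homogeneous of degree $-m$. Then $P=\sum\partial_iQ_i$ with $Q_i$ homogeneous. Setting $s=-\alpha$ gives \eqref{eq:prim}.

Equation \eqref{eq:prim} says that $f^{r+1}g\omega=f\,d\eta-(\gamma+r)\,df\wedge\eta$. For an $n$-form $\psi$ of degree $mc$ we have $D\iota\psi=m(c-f)\psi$, so $f\psi\equiv c\psi$ modulo $\im D$. Also $df\wedge\eta\equiv d\eta$. Hence $\gamma(\gamma+1)\cdots(\gamma+r)\,g\omega\equiv0$.
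\end{proof}

\subsection{Hodge modules}
Let $B=\bigoplus_{i\geq0}\CC[x]\partial_t^i\delta$ be the module of the graph embedding of $f$. With $s=-\partial_tt$, its structure is given by
\[
\partial_l(g\partial_t^i\delta)=(\partial_lg)\partial_t^i\delta-g(\partial_lf)\partial_t^{i+1}\delta,\qquad s(g\partial_t^i\delta)=ig\partial_t^i\delta-fg\partial_t^{i+1}\delta.
\]
Its Hodge filtration is $\mathcal F_qB=\bigoplus_{i\leq q}\CC[x]\partial_t^i\delta$. Its decreasing $V$-filtration is indexed so that $s+c$ is nilpotent on $\gr_V^cB$.

By \cite{Sa88}, $\mathcal F_qV^{c+1}B=t\,\mathcal F_qV^cB$ for $c>0$. Moreover, up to a shift of $\mathcal F$, each $(\gr_V^cB,\mathcal F)$ is a direct summand of the filtered $\mathcal D$-module of a mixed Hodge module.

Let $\tilde B=B[\partial_t^{-1}]$ be the microlocalization of \cite{Sa94}. Its $V$-filtration satisfies $\partial_tV^c\tilde B=V^{c-1}\tilde B$, and $V^c\tilde B\cap B=V^cB$ for $c\leq1$. By the same paper, the reduced Bernstein-Sato polynomial is the microlocal $b$-function. In particular, near any point $x$,
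\begin{equation}\label{eq:micro}
\delta\in V^c\tilde B\quad\Longrightarrow\quad\tilde b_{f,x}(s)\,\delta\in V^{c+1}\tilde B.
\end{equation}
It follows that $\delta\in V^c\tilde B$ near $x$ whenever $c$ is at most the minimal exponent at $x$.

We need the following case of a theorem of Chen and Dirks, written for left modules.

\begin{theorem}[{\cite[Theorems A and B]{CD}}]\label{thm:CD}
Let $(\mathcal N,\mathcal F)$ be a direct summand of the filtered $\mathcal D$-module of a mixed Hodge module on $\CC^n$. Suppose that $\mathcal N$ is the direct sum of the generalized eigenspaces $\mathcal N^\chi$ of $\sum\partial_ix_i$, compatibly with $\mathcal F$. Let $\mathcal K^\chi$ be the Koszul complex of the $\partial_i$ ending in $\mathcal N^\chi$, filtered by
\[
\mathcal F_q\mathcal K^\chi=\bigl[\mathcal F_{q-n}\mathcal N^{\chi+n}\to\cdots\to(\mathcal F_{q-1}\mathcal N^{\chi+1})^{\oplus n}\to\mathcal F_q\mathcal N^\chi\bigr].
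\]
Then $\mathcal K^\chi$ is acyclic for $\chi\neq0$, every $\mathcal F_q\mathcal K^\chi$ is acyclic for $\chi<0$, and the differential of $\mathcal K^0$ is strict.
\end{theorem}

\subsection{A bound for the degree of a primitive}

\begin{prop}\label{prop:bound}
Let $j\geq0$ and $\gamma=(n+j)/m$. Let $u=\sum_{i=0}^qg_i\partial_t^i\delta$, with $g_i$ homogeneous of degree $j+mi$. Suppose that $u\in V^\gamma\tilde B$ outside the origin and that $\sum g_i\omega\in\im D$. Then $\sum g_i\omega=D\eta$ for a form $\eta$ whose homogeneous components have degrees $n+j+mi$ with $i<q$.
\end{prop}

\begin{proof}
Grade $B$ by $\deg x_l=1$, $\deg\partial_t=-m$ and $\deg\delta=0$. Both filtrations are graded. For homogeneous $v\in B$, Euler's identity gives
\begin{equation}\label{eq:euler}
\sum_l\partial_lx_l\,v=(\deg v+n+ms)\,v.
\end{equation}
Fix an integer $M\geq\gamma$, and put $c_0=\gamma-M$ and $v=\partial_t^Mu$. Then $v\in\mathcal F_{M+q}B$, $\deg v+n=mc_0$, and $v\in V^{c_0}B$ outside the origin.

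We claim that $v\in V^{c_0}B$ everywhere. Otherwise $v$ has a non-zero class in $\gr_V^cB$ for some $c<c_0$, and this class is supported at the origin. By \eqref{eq:euler} it is a generalized eigenvector of $\sum\partial_lx_l$ with eigenvalue $m(c_0-c)>0$. This is impossible: by Kashiwara's equivalence, the eigenvalues on a module supported at the origin are $0,-1,-2,\dots$

Let $\mathcal C$ be the part of degree $mc_0$ of the de Rham complex $\Omega^\bullet\otimes B$, where $\deg dx_l=1$. Since $c_0\leq0$, setting $\partial_t=1$ identifies $\mathcal C$ with the complex of polynomial forms of degrees congruent to $n+j$ modulo $m$, with differential $D$. Under this identification $\omega\otimes v$ becomes $\sum g_i\omega$.

By \eqref{eq:euler}, $\gr_V^c\mathcal C$ is the complex $\mathcal K^\chi$ of $\mathcal N=\gr_V^cB$, with $\chi=m(c_0-c)$. We apply the three assertions of Theorem~\ref{thm:CD}.

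First, $\mathcal C/V^{c_0}\mathcal C$ is acyclic. So $\omega\otimes v$, which is exact in $\mathcal C$, is exact in $V^{c_0}\mathcal C$, and hence in $\gr_V^{c_0}\mathcal C$.

Second, by strictness, $\omega\otimes v$ differs from a coboundary of $\mathcal F_{M+q}V^{c_0}\mathcal C$ by an element of $\mathcal F_{M+q}V^{>c_0}\mathcal C^n$.

Third, $\mathcal F_{M+q}V^{>c_0}\mathcal C$ is acyclic. Indeed, its graded pieces for $V$ are acyclic, and this filtration is finite. Finiteness holds because $t$ raises the degree by $m$, while the degrees in each $\mathcal F_iB$ are bounded below.

Thus $\omega\otimes v$ has a primitive in $\mathcal F_{M+q}\mathcal C^{n-1}\subset\Omega^{n-1}\otimes\mathcal F_{M+q-1}B$. This is the required bound.
\end{proof}

\begin{theorem}\label{thm:dich}
Let $f$ be homogeneous of degree $m\geq2$ in $n$ variables, and let $\alpha=n/m$.
\begin{enumerate}
\item[(a)] Let $g$ be homogeneous of degree $j$. Suppose that the minimal exponent of $f$ is at least $(n+j)/m$ at every singular point $x\neq0$. If $g\omega\in\im D$, then $g$ lies in the Jacobian ideal of $f$.
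\item[(b)] Suppose that there is $\beta\in[\alpha-1,\alpha)$ such that, for every $x\neq0$, the polynomial $\tilde b_{f,x}$ has no root larger than $-\alpha$ except possibly a simple root $-\beta$. If $\omega\in\im D$, then $f$ has a dilation.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), apply Proposition~\ref{prop:bound} to $u=g\delta$. We get $g\omega=d\eta-df\wedge\eta$, where $\eta$ has degree at most $n+j-m$. Now compare the terms of degree $n+j$.

For (b), we have $\delta\in V^\beta\tilde B$ near each $x\neq0$. By \eqref{eq:micro},
\[
\tilde b_{f,x}(s)\,\delta\in V^{\beta+1}\tilde B\subset V^\alpha\tilde B.
\]
Each factor $s+c$ with $c\geq\alpha$ is invertible on $V^\beta\tilde B/V^\alpha\tilde B$. Hence
\[
u:=(s+\beta)\delta=\beta\delta-f\partial_t\delta
\]
lies in $V^\alpha\tilde B$ outside the origin.

Since $f\omega\equiv\alpha\omega$ modulo $\im D$, the form $(\beta-f)\omega$ lies in $\im D$. By Proposition~\ref{prop:bound} it has a primitive $\eta$ with components of degrees $n,n-m,n-2m,\dots$ A non-zero $(n-1)$-form has degree at least $n-1>n-m$. So $\eta$ is the contraction of $\omega$ with a \emph{linear} vector field $\zeta$. The equation $D\eta=(\beta-f)\omega$ says that $\zeta f=f$ and $\operatorname{div}\zeta=\beta$. The field $\frac1m\sum x_i\partial_i-\zeta$ kills $f$ and has divergence $\alpha-\beta\neq0$.
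\end{proof}

\section{The monodromy conjecture for $F$ and $f_m$}\label{sec:main}

Consider the following two conditions.
\begin{enumerate}
\item[(A)] The least common multiple of the polynomials $\tilde b_{g_p}$, $p\in\Sigma$, has at most one root larger than $-n/m$, counted with multiplicity.
\item[(B)] If $\rho\in\bigcup_p\Pol(g_p)$ and $m\rho-n$ is a non-zero integer multiple of $m+k$, then $\rho+\ZZ$ meets the interval $[n/m,\beta_C]$.
\end{enumerate}
For fixed $C$, condition (B) holds for all large $k$.

\begin{theorem}\label{thm:main}
Let $F$ be a L\^e-Yomdin singularity such that every $g_p$ satisfies \eqref{M}. If \textup{(A)} and \textup{(B)} hold, then $F$ satisfies \eqref{M}. In particular, the monodromy conjecture holds for its naive motivic and topological zeta functions.

For this last conclusion, \textup{(A)} is not needed if $\varepsilon>0$ or $m\mid n$, and \textup{(B)} is not needed if $\varepsilon\geq0$.
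\end{theorem}

\begin{proof}
By Corollary~\ref{cor:poles}, an element of $\Pol(F)$ is either $\alpha$, or $\sigma(\rho)$ with $\alpha\neq\rho\in\Pol(g_p)$ for some $p$.

\emph{The pole $\alpha$.} Suppose that $\mult_{\exp(-2\pi i\alpha)}(F)=0$. Then $\omega\in\im D$ by Lemma~\ref{lem:exact}. Near a non-zero point of the line over $p$ we have $f_m=x_0^mg_p(y)$, so the local Bernstein-Sato polynomial there is $b_{g_p}$. By (A) and \eqref{eq:MP}, Theorem~\ref{thm:dich}(b) applies and $f_m$ has a dilation. Proposition~\ref{prop:dil} gives $\alpha\notin\Pol(F)$.

\emph{The pole $\sigma(\rho)$.} Put $\lambda=\exp(-2\pi i\sigma(\rho))$ and $\xi=\exp(-2\pi i\rho)$. Then $\xi^k=\lambda^{m+k}$, and $\mult_\xi(g_p)>0$ by \eqref{M}. If $\varepsilon_\lambda\geq0$, formula \eqref{eq:GLM} gives $\mult_\lambda(F)>0$. So we may assume that $\lambda^m=1$.

Apply \eqref{eq:GLM} to a singularity with the same tangent cone and with $k=1$. This gives
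\[
\varepsilon_\lambda+\sum_{p'\in\Sigma}\mult_\lambda(g_{p'})\geq0.
\]
All these terms also occur in \eqref{eq:GLM} for $F$, because $\lambda^k=\lambda^{m+k}$. If $\xi\neq\lambda$, the additional term $\mult_\xi(g_p)$ shows that $\mult_\lambda(F)>0$.

If $\xi=\lambda$, then $\rho-\sigma(\rho)=(m\rho-n)/(m+k)$ is a non-zero integer. By (B) there is $\gamma\in(\rho+\ZZ)\cap[\alpha,\beta_C]$, and $j=m\gamma-n$ is a non-negative integer. The polynomial $x_0^j$ does not vanish at $p$, so it is not in the Jacobian ideal of $f_m$. By Theorem~\ref{thm:dich}(a), $x_0^j\omega\notin\im D$. Lemma~\ref{lem:exact} gives $\mult_\lambda(F)>0$.

Finally, in the usual conjecture the eigenvalue $1$ is always present. If $\varepsilon>0$, every other $m$-th root of unity is an eigenvalue by \eqref{eq:GLM}. If $\varepsilon\geq0$, then $\varepsilon_\lambda\geq0$ for all $\lambda\neq1$. This proves the last assertion.
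\end{proof}

\begin{cor}\label{cor:main}
A L\^e-Yomdin singularity satisfies \eqref{M}, for every $k$, in each of the following cases.
\begin{enumerate}
\item[(a)] The singular points of $C$ have corank at most $2$, and either $m=2$ or $(n-3)m\geq2n$. The numerical condition holds if $n\geq9$, and also if $n\geq4$ and $m\geq8$.
\item[(b)] The singular points of $C$ satisfy \eqref{M} and have corank at most $c$, where $n\geq3c+7$.
\end{enumerate}
\end{cor}

\begin{proof}
If $m=2$, then $F$ has corank at most $1$ and Proposition~\ref{prop:known}(1) applies. Let $m\geq3$.

In case (a), each $g_p$ is equivalent to the sum of a plane curve singularity and $n-3$ squares. It satisfies \eqref{M} by Proposition~\ref{prop:known}. The minimal exponent is additive for such sums, so $\beta_C>\frac{n-3}2\geq\alpha$, and (A) holds. The proof of Proposition~\ref{prop:known} and Lemma~\ref{lem:susp} give $\Pol(g_p)\subset(\frac{n-3}2,\frac{n-1}2]$. If $\rho$ is as in (B), then $\rho>\alpha$, and so $m\rho-n\geq m+k$. Hence $\alpha<\rho-1\leq\frac{n-3}2<\beta_C$, which proves (B).

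In case (b),
\[
\beta_C\geq\frac{n-1-c}2\geq1+\frac{n-1}3\geq\frac{n+m-1}m.
\]
So (A) holds. The interval $[\alpha,\beta_C]$ meets every class of $\frac1m\ZZ$ modulo $\ZZ$, so (B) holds too.
\end{proof}

Since the conclusion is again \eqref{M}, these results can be iterated. The singular points of $C$ may be any of the germs of Proposition~\ref{prop:known}, L\^e-Yomdin singularities already obtained in this way, or their suspensions.

\begin{theorem}\label{thm:cone}
Let $f_m$ define a projective hypersurface with isolated singularities which satisfies \textup{(A)}. Suppose that $b_{g_p}(-\rho)=0$ for all $p\in\Sigma$ and all $\rho\in\Pol(g_p)$. Then every pole of the local naive motivic and topological zeta functions of $f_m$ is a root of $b_{f_m}$.
\end{theorem}

\begin{proof}
The number $-1$ is a root of $b_{f_m}$, and each $b_{g_p}$ divides $b_{f_m}$. By Corollary~\ref{cor:poles} only $\alpha$ remains. If $b_{f_m}(-\alpha)\neq0$, then $\omega\in\im D$ by Lemma~\ref{lem:exact}. Theorem~\ref{thm:dich}(b) and Proposition~\ref{prop:dil} give $\alpha\notin\Pol(f_m)$.
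\end{proof}

\begin{remark}\label{rem:var}
Condition (A) concerns at most one singular point. Indeed, $y_1^m+\dots+y_{n-1}^m$ has exactly one spectral number in $(\alpha-1,\alpha)$. By Varchenko's semicontinuity theorem \cite{Var} and \eqref{eq:MP}, the germs $g_p$ together have at most one spectral number below $\alpha$. So at most one of them has minimal exponent below $\alpha$. Condition (A) holds if there is no such germ, or if that germ is weighted homogeneous. The other singular points are arbitrary.
\end{remark}

\begin{example}
Let $f_3=x_0x_1^2+x_1x_3^2+x_2^2x_3$. The cubic surface $C$ has one singular point, of type $D_5$, and $\varepsilon=0$. By \eqref{eq:GLM}, the candidate pole $-4/3$ gives no eigenvalue unless $6\mid k$. The dilation predicted by Theorem~\ref{thm:dich} has weights $(-8,4,1,-2)$. We get $\rho_p=9/8$ and
\[
\Pol(F)\subset\Bigl\{\frac{32+9k}{8(3+k)}\Bigr\}.
\]
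\end{example}

\begin{example}\label{ex:T}
Let $f_3=x_0x_1^2+x_1(x_2^2+x_3^2+x_4^2)+x_2x_3x_4$. The cubic threefold $C$ has one singular point, of type $T_{4,4,4}$. Its Milnor number is $11$, so $\varepsilon=0$, and its eigenvalues are fourth roots of unity. For $k=1$, formula \eqref{eq:GLM} shows that no primitive cube root of unity is an eigenvalue of $F$. Hence $\omega\in\im D$. However, $T_{4,4,4}$ is not weighted homogeneous, so $f_3$ has no dilation by Proposition~\ref{prop:dil}. The hypothesis on the roots in Theorem~\ref{thm:dich}(b) therefore cannot be dropped.
\end{example}

\section{Comparison with previous work}\label{sec:comp}

Proposition~\ref{prop:formula} uses the stratification of the first blow-up as in \cite{ACNLM}, and the partition of arcs for $z^m(z^k-f)$ as in \cite{AGGL25}. The formulas of \cite{AGGL25} have two further candidate poles: $-n/(m+k)$, and $-(n+k)/(m+k)$, which comes from the pole $-1$ of $g_p$. With the reduced zeta function the first does not appear, and the second appears only if $1\in\Pol(g_p)$.

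For $n=3$, the topological theorem of \cite{AGGL26} does not need (A), and Theorem~\ref{thm:main} does not recover it in full. Our contribution is the passage to arbitrary dimension, at the motivic level. It complements \cite{LPS}, where the germ itself is non-degenerate with simplicial Newton polyhedron, and \cite{Est}, which treats poles of order at least $n-1$ of arbitrary polynomials.

The closest results to Theorems~\ref{thm:dich} and~\ref{thm:cone} are those of Bath and Veys \cite{BV} on a class of homogeneous polynomials in three variables, and of M.~Saito \cite{Sa26} on projective hypersurfaces whose singularities are isolated and weighted homogeneous. The complex $(\Omega^\bullet,D)$ comes from \cite{Dim}, and the link between the class of $\omega$ and the root $-n/m$ from \cite{Wal}. The new step is to deduce from \cite{CD} that the primitive can be taken linear. This step does not require the singularities to be isolated or weighted homogeneous.

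Even if \eqref{M} is granted for the singular points of $C$, two cases of the monodromy conjecture for $F$ are not settled here:
\begin{itemize}
\item the pole $-n/m$, when $\varepsilon\leq0$, $m\nmid n$ and (A) fails at the point singled out in Remark~\ref{rem:var};
\item the finitely many values of $k$ for which (B) fails, when $\varepsilon<0$.
\end{itemize}
Example~\ref{ex:T} shows that the first case cannot be handled by linear vector fields alone.

\end{document}
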